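\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\fru}{\mathfrak{u}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
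\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sectional monodromy groups of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset \PP^r$ be a smooth variety of dimension $n+1 \geqslant 2$ in characteristic $p$, and let $G$ be the monodromy group of the vanishing cohomology of its hyperplane sections. If $X$ has a Lefschetz pencil, then $G$ is symplectic, orthogonal or finite by a theorem of Deligne. In characteristic $p$ such pencils need not exist, and the theorem can fail. We prove big monodromy theorems for an arbitrary embedding. The group $G$ is the full symplectic group, or contains the special orthogonal group, as soon as one hyperplane section violates Poincar\'e duality in degree $n$, or $H^{n+1}(X)$ has a Frobenius slope less than $\min(1,n/2)$. For odd $n$, the group is symplectic or finite whenever a nonzero class in $H^{n+1}(X)$ vanishes on all members of some net of hyperplane sections, and there is a similar statement for even $n$. We use these results to treat the Fermat hypersurfaces of dimension other than three.
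\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and a prime $\ell \neq p$. All cohomology groups are \'etale, with coefficients in $\Ql$. Let $X \subset \PP^r$ be a smooth connected nondegenerate projective variety over $K$ of dimension $n+1 \geqslant 2$. For a smooth hyperplane section $Y$, the hard Lefschetz theorem gives an orthogonal decomposition
\[ H^n(Y)=H^n(X)\oplus V. \]
The cup product on the \emph{vanishing cohomology} $V$ is nondegenerate. It is alternating for odd $n$ and symmetric for even $n$. Let $U \subset (\PP^r)^*$ be the set of hyperplanes transverse to $X$. We call the Zariski closure $G$ of the image of $\pi_1(U) \to \mathrm{GL}(V)$ the \emph{sectional monodromy group} of $X$. We say that $G$ is \emph{big} if it is infinite and contains $\Sp(V)$ (for odd $n$) or $\SO(V)$ (for even $n$). The basic result about $G$ is the following.

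\begin{theorem}[Deligne {\cite[\S 4.4]{Del}}]\label{Deligne}
Suppose that $V \neq 0$ and that a general pencil of hyperplane sections of $X$ is a Lefschetz pencil. If $n$ is odd, then $G$ is big. If $n$ is even and $p \neq 2$, then $G$ is finite or big.
\end{theorem}

In characteristic $p$ the hypothesis on pencils is a real restriction. A general tangent hyperplane section can have singularities of arbitrarily high multiplicity. The local monodromy is then wild, and the Picard--Lefschetz formula does not apply. The conclusion can fail too: if $q$ is a power of $p$, the surface $\sum x_i^{q+1}=0$ in $\PP^3$ has $\dim V=q(q-1)$, yet $G$ is finite, because all of its smooth plane sections are isomorphic \cite{Bea}.

The usual remedy is to pass to sections by hypersurfaces of higher degree. Lefschetz pencils then exist \cite[Exp.~XVII]{SGA7}, and Katz's method of moments applies \cite{KatzL,KatzM}. But this changes the family. For the given embedding, the problem has been studied when $X$ is a curve, so that $G$ is a permutation group. Rathmann \cite{Rat} and Kadets \cite{Kad} show that it contains the alternating group for nonstrange curves in $\PP^r$, $r \geqslant 3$, outside a short list of cases. Their proofs combine multiple transitivity with the classification of finite simple groups. In higher dimension the theory of the Radon transform shows that $V$ is irreducible \cite{Bry,KatzM}. We know of no earlier result that determines $G$ for a general class of embeddings without Lefschetz pencils.

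Our theorems make no assumption on the embedding or on $p$. The first says that a single degenerate fiber, or a single Frobenius eigenvalue, suffices.

\begin{theorem}\label{main-big}
The group $G$ is big in each of the following cases.
\begin{enumerate}
\item\label{big-deg} For some hyperplane section $Y$, with arbitrary singularities, the cup product pairing on $H^n(Y)$ is degenerate.
\item\label{big-slope} $K=\overline{\F}_p$, the variety $X$ is defined over $\F_q$, and Frobenius has an eigenvalue $\alpha$ on $H^{n+1}(X)$ such that $\alpha/q^{\min(1,n/2)}$ is not an algebraic integer.
\end{enumerate}
\end{theorem}

Condition \ref{big-deg} holds whenever $H^n(Y)$ is not pure. For a surface it holds if a component of $Y$ has a point with two branches, or if two components meet twice. Condition \ref{big-slope} does not mention the embedding. It shows, for instance, that \emph{every} projective embedding of an ordinary variety over $\overline{\F}_p$ with $H^{n+1}(X,\calO_X)\neq 0$ has big monodromy. Over $\mathbb{C}$, sections with two branches at a point were used by Ciliberto and van der Geer \cite{CvdG} to study Jacobians of hyperplane sections.

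The second theorem recovers the dichotomy between finite and big groups. When $V \neq 0$, a general tangent hyperplane section has a finite number $s$ of singular points.

\begin{theorem}\label{main-dichotomy}
Suppose that $V\neq 0$. Put $k=2$ if $n$ is odd and $k=s+2$ if $n$ is even. Assume that some nonzero class in $H^{n+1}(X)$ restricts to zero on every member of some $k$-dimensional linear system of hyperplane sections. Then $G$ is finite or big.
\end{theorem}

\begin{corollary}\label{surfaces}
Let $X\subset \PP^r$ be a smooth surface. Then $G$ is finite or equal to $\Sp(V)$ in each of the following cases.
\begin{enumerate}
\item The Picard number of $X$ is less than $b_2(X)$.
\item $b_2(X)\geqslant 2$, and some net of hyperplane sections has only irreducible members.
\item $r=3$ and $\deg X-1$ is not a power of $p$.
\end{enumerate}
\end{corollary}

Big monodromy has its usual consequences. Over finite fields it determines the distribution of the zeta functions of hyperplane sections \cite[\S 3.5]{Del}. For a surface it implies that the Jacobian of the geometric generic section is simple modulo the Albanese variety.

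\begin{example}
Let $q>2$ be a power of $p$. The hypersurfaces $\sum_i x_ig_i^q=0$ in $\PP^{n+1}$, with $g_i$ of degree $e$, are the hyperplane sections for an embedding of $\PP^{n+1}$. All their singular points have multiplicity at least $q$, so Theorem~\ref{Deligne} does not apply. Consider a general member of the form $x_0g^q=0$. By Mayer--Vietoris, the primitive cohomology of $\{x_0=g=0\}$ embeds in the radical of its $H^n$. Hence $G$ is big for all $e \geqslant 3$.
\end{example}

In Section~\ref{fermat} we apply Theorem~\ref{main-big} to the Fermat hypersurfaces. The new cases are those with $d \equiv 1 \pmod p$, where the Hessian vanishes identically.

\begin{theorem}\label{main-fermat}
Let $X \subset \PP^{n+2}$ be the Fermat hypersurface of degree $d \geqslant 3$, where $p \nmid d$ and $n \neq 2$. If $d-1$ is a power of $p$, then $G$ is finite. Otherwise $G$ is big.
\end{theorem}

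As in \cite{Kad}, the proofs rest on the inertia group $I$ at a general tangent hyperplane. In higher dimension we cannot compute $I$. Instead we prove a local form of the second moment computation of \cite{KatzL,KatzM}, which gives enough information about $I$ to replace the Picard--Lefschetz formula (Lemma~\ref{inertia}). The classification of finite simple groups is not used.

\begin{remark}
Two questions remain open. We do not classify the varieties for which $G$ is finite. We also do not know whether $G$ can be infinite without being big. Such an example would have to fail the hypotheses of both Theorem~\ref{main-big} and Theorem~\ref{main-dichotomy}.
\end{remark}

\section{Irreducibility of sectional monodromy groups}

Write $P=(\PP^r)^*$, and let $X^*=P\setminus U$ be the dual variety. Let $j\colon U \to P$ be the inclusion, and let $\pi \colon \calY \to P$ be the universal hyperplane section. The variety $\calY$ is a projective bundle over $X$, and $\pi$ is flat with fibers $Y_H=X\cap H$. We regard $V$ as a lisse sheaf on $U$ and put $\calV=j_*V$. The stalk $\calV_H$ is the space of invariants of the local monodromy group $G_H$, the image of the fundamental group of $U\times_P \Spec \calO_{P,H}^{\mathrm{sh}}$. Tate twists are omitted unless Frobenius is involved.

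We use three standard facts. The first two are proved over $\overline{\F}_p$ and pass to $K$ by spreading out; see \cite[\S 6.1]{BBD} and \cite[8.18.2]{KatzE}.
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{decomp} Let $f\colon \calZ \to P$ be projective and smooth over $U$, with $\calZ$ smooth. By the decomposition theorem \cite{BBD}, $\IC(R^if_*\Ql|_U)[-i]$ is a direct summand of $Rf_*\Ql$. Here $\IC$ is normalized to have lowest cohomology sheaf $j_*$ in degree $0$. So every class in the cohomology of the geometric generic fiber that is invariant under $G_H$ comes from the fiber over $H$. Every class invariant under $\pi_1(U)$ comes from $\calZ$.
\item\label{semisimple} The representation $V$ is semisimple, and so is the Lie algebra $\frg$ of $G$ \cite[1.3.9, 3.4.13]{Del}.
\item\label{artin} If $\mathcal F$ is lisse on a smooth affine variety $A$ of pure dimension $k$, then $H^i_c(A,\mathcal F)=0$ for $i<k$ (Artin vanishing).
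\end{enumerate}

\begin{lemma}\label{truncation}
There is an isomorphism
\[ \tau_{\leqslant n}R\pi_*\Ql \cong \calV[-n]\oplus\bigoplus_{i\leqslant n}H^i(X)[-i]. \]
For every $H$, the space $H^n(Y_H)$ is the orthogonal sum of $H^n(X)$ and $\calV_H$.
\end{lemma}

\begin{proof}
Restriction from $X$, together with \ref{decomp}, gives a map from the right side to the left side. By the weak Lefschetz theorem it is an isomorphism in degrees less than $n$. In degree $n$, its composite with $R^n\pi_*\Ql\to j_*j^*R^n\pi_*\Ql$ is an isomorphism. So it remains to show that $R^n\pi_*\Ql$ has no nonzero subsheaf supported on a proper closed subset.

The projection $\rho \colon (X\times P)\setminus \calY \to P$ is affine. Hence $R\rho_!\Ql[n+1+r]$ lies in ${}^pD^{\geqslant 0}$ \cite[4.1.2]{BBD}, and $R^{n+1}\rho_!\Ql$ has no such subsheaf. Now use the exact sequence $0\to H^n(X)\to R^n\pi_*\Ql \to R^{n+1}\rho_!\Ql$. The last assertion follows because specialization respects cup products and traces.
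\end{proof}

We identify $V\otimes V$ with $\End(V)$ by means of the cup product. Let $\fro(V)\subset \End(V)$ be the Lie algebra of skew-adjoint operators, so that $\frg\subset\fro(V)$.

Let $B$ be the blow-up of the diagonal in $X\times X$, with exceptional divisor $E$. A point $b\in B$ determines a line $L_b \subset \PP^r$, either a secant or a tangent. Put
\[ \calZ=\{(b,H)\in B\times P : L_b\subset H\}. \]
This is a projective bundle over $B$, so it is smooth. Its fiber $Z_H$ over $H$ maps to $Y_H\times Y_H$, isomorphically away from the diagonal. The preimage $E_H$ of the diagonal is the union of the projectivized Zariski tangent spaces of $Y_H$. Over $U$, the family $\calZ$ is the blow-up of the diagonal in $\calY\times_P\calY$, and it is smooth over $U$.

Let $Y$ and $Z$ be the geometric generic fibers of $\calY$ and $\calZ$. Pushforward followed by orthogonal projection defines a map
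\[ \theta\colon H^{2n}(Z)\to H^{2n}(Y\times Y)\to V\otimes V=\End(V). \]
It is $\pi_1(U)$-equivariant and has an equivariant section, given by pullback. Let $\sigma$ be the involution that exchanges the two factors of $X \times X$. By the Koszul sign rule, $\theta$ takes the action of $\sigma$ to the adjoint involution of $\End(V)$.

The next statement is known \cite{Bry,KatzM}. We give the proof because the following section localizes it.

\begin{proposition}\label{irreducible}
If $V\neq 0$, then $V$ is irreducible and nontrivial.
\end{proposition}

\begin{proof}
By \ref{decomp}, the invariants in $H^n(Y)$ come from $\calY$, and hence from $X$. So $V^G=0$. In the same way, every element of $\End(V)^G$ is the image under $\theta$ of a class from $H^{2n}(B)$. This space is spanned by classes from $X\times X$ and classes supported on $E$. The former are killed by $\theta$. The latter push forward to multiples of the diagonal of $Y\times Y$. So $\dim\End(V)^G=1$, and $V$ is irreducible by \ref{semisimple}.
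\end{proof}

\section{Tangent hyperplanes and inertia groups}\label{tangents}

Throughout this section $V\neq 0$. The variety $X^*$ is the image of the conormal variety of $X$, which is irreducible of dimension $r-1$. Since $\pi_1(U)\neq 1$, it is an irreducible hypersurface. Let $H_0$ be a geometric generic point of $X^*$, and let $I\subset D\subset G$ be the images of its inertia and decomposition groups. The singular locus $S$ of $Y_{H_0}$ has $s$ points, and the decomposition group permutes them transitively.

By purity of the branch locus, the conjugates of $I$ generate a dense subgroup of $G$. In particular $V^I\neq V$. For every $H\in X^*$ the group $G_H$ contains a conjugate of $I$.

The following lemma is the main tool of the paper. Note that the operators in $V^I\otimes V^I$ have image in $V^I$, so they act as zero on $V/V^I$.

\begin{lemma}\label{inertia}\hfill
\begin{enumerate}
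\item\label{skew} $\fro(V)^I\subset V^I\otimes V^I$.
\item\label{count} The space $Q=\End(V)^I/(V^I\otimes V^I)$ has dimension at most $s$.
\item\label{scalar} An endomorphism of $V$ that commutes with $D$ acts on $V/V^I$ as a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_0,Z_0,E_0$ for the fibers over $H_0$, and write $\spec$ for specialization to the geometric generic fiber. By \ref{decomp}, the map
\[ \theta\circ\spec\colon H^{2n}(Z_0)\to \End(V)^I \]
is surjective. By the K\"unneth formula, it sends classes pulled back from $Y_0\times Y_0$ into $V^I\otimes V^I$. A class that vanishes on $E_0$ comes from $H^{2n}_c(Z_0\setminus E_0)$, so it is such a pullback.

An element of $\fro(V)^I$ is the image of a class $z$ with $\sigma^*z=-z$. The involution $\sigma$ fixes $E_0$ pointwise, so $z$ vanishes on $E_0$. This proves \ref{skew}.

The map $\varepsilon\colon E_0\to Y_0$ has fiber $\PP^{n-1}$ over a smooth point and fiber $\PP^n$ over a point of $S$. Let $\zeta$ be the class of $E$. It restricts to minus the hyperplane class on each of these fibers. Hence $1,\zeta,\dots,\zeta^{n-1}$ define a distinguished triangle
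\[ \bigoplus_{i=0}^{n-1}\Ql[-2i]\to R\varepsilon_*\Ql\to (\Ql)_S[-2n]. \]
Let $\lambda\colon H^{2n}(Z_0)\to \Ql^{\,S}$ be restriction to the fibers of $\varepsilon$ over $S$. If $\lambda(z)=0$, then $z|_{E_0}=\sum_{i<n}a_i\zeta^i$ with $a_i\in H^{2n-2i}(Y_0)$. Therefore
\[ z=z'+\sum_{i=1}^{n-1}\mathrm{pr}_1^*(a_i)\,\zeta^i, \]
where $z'$ is pulled back from $Y_0\times Y_0$. For $1\leqslant i\leqslant n-1$, the pushforward of $\zeta^i$ from $Z$ to $Y\times Y$ vanishes, because it is supported in codimension $n>i$. By the projection formula, $\theta(\spec z)=\theta(\spec z')\in V^I\otimes V^I$.

Thus $Q$ is an equivariant subquotient of the permutation representation $\Ql^{\,S}$. This gives \ref{count}. Since the action on $S$ is transitive, it also gives $\dim Q^D\leqslant 1$. The identity has nonzero image in $Q^D$, and \ref{scalar} follows.
\end{proof}

We recognize big groups by a special case of a theorem of Kostant \cite[Theorem~1.2]{KatzE}. We say that $V$ is \emph{isotypic} if it is isotypic as a $\frg$-module.

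\begin{lemma}\label{kostant}
Suppose that $V$ is isotypic and that $\frg$ contains a semisimple element $T$ with eigenvalues $1,-1,0,\dots,0$. Then $G$ is big.
\end{lemma}

\begin{proof}
Since $1$ is a simple eigenvalue, $V$ is irreducible under $\frg$. Write $V=\langle e\rangle\oplus V_0\oplus\langle f\rangle$ for the eigenspaces of $1,0,-1$, and grade $\frg\subset\fro(V)$ by $\operatorname{ad}T$. The line $\langle e\rangle$ is stable under $\frg_{\geqslant 0}$, so irreducibility gives $\frg_{-1}e=V_0$. Evaluation at $e$ is an isomorphism $\fro(V)_{-1}\to V_0$. Hence $\frg$ contains $\fro(V)_{-1}$, and by symmetry it contains $\fro(V)_1$. If $V_0\neq 0$, these two spaces and $T$ generate $\fro(V)$. If $V_0=0$, then $\frg$ is a nonzero semisimple subalgebra of $\mathfrak{sl}_2$. In both cases $\frg=\fro(V)$.
\end{proof}

\begin{lemma}\label{infinite}
If $I$ is infinite, then $G$ is big.
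\end{lemma}

\begin{proof}
By the local monodromy theorem, an open subgroup of $I$ consists of exponentials of multiples of a nilpotent $N\in\frg$, with $N \neq 0$. The element $N$ commutes with $D$. By Lemma~\ref{inertia}\ref{skew} we have $NV\subset V^I$, so $N^2=0$.

There is a canonical decomposition $V=V_u\oplus V'$, in which $V_u$ is the largest subspace where $I$ acts unipotently. Since $NV'\subset V'\cap V^I=0$, we have $V_u\neq V^I$. Apply Lemma~\ref{inertia}\ref{scalar} to the projector onto $V_u$; this gives $V'=0$. So the Zariski closure of $I$ is the connected group $\{\exp(tN)\}$. It follows that $G$ is connected and that $V$ is irreducible under $\frg$.

Extend $N$ to an $\mathfrak{sl}_2$-triple in $\frg$. Then $V$ is the orthogonal sum of a trivial $\mathfrak{sl}_2$-module and $A\otimes\Ql^{\,2}$, where $A$ carries a nondegenerate symmetric or alternating form. The algebra $\fro(A)$ lies in $\fro(V)^I$ and acts faithfully on $V/V^I\cong A$. By Lemma~\ref{inertia}\ref{skew} it is zero, so $\dim A=1$. Lemma~\ref{kostant} now applies to the semisimple element of the triple.
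\end{proof}

For the rest of this section assume that $I$ is finite. Write $V=V^I\oplus\Phi$, where $\Phi$ is the orthogonal complement of $V^I$. By Lemma~\ref{inertia}\ref{skew}, every element of $\End(\Phi)^I$ is self-adjoint. This algebra is therefore commutative, and its idempotents are orthogonal projectors. Together with Lemma~\ref{inertia}\ref{count}, this gives an orthogonal decomposition
\begin{equation}\label{multfree}
\Phi=\Phi_1\oplus\dots\oplus\Phi_t,\qquad 1\leqslant t\leqslant s,
\end{equation}
into pairwise nonisomorphic nontrivial irreducible representations of $I$.

\begin{proposition}\label{isotypic}
If $V$ is isotypic and $G$ is not big, then $\frg^I=0$.
\end{proposition}

\begin{proof}
Decompose $\fro(V)=\fro(V^I)\oplus(V^I\otimes\Phi)\oplus\fro(\Phi)$. Here $w\otimes\varphi$ stands for the operator
\[ A_{w,\varphi}\colon v\mapsto\langle v,\varphi\rangle w-\langle w,v\rangle\varphi . \]
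Put $\frm=\frg\cap(V^I\otimes\Phi)$. We claim that $\frm=0$. If not, the $I$-module $\frm$ contains $w\otimes\Phi_i$ for some $i$ and some $w\neq 0$.

If $n$ is odd, choose $\varphi,\varphi'\in\Phi_i$ with $\langle\varphi,\varphi'\rangle\neq0$. Then $[A_{w,\varphi},A_{w,\varphi'}]$ is a nonzero multiple of $v\mapsto\langle v,w\rangle w$, so it is nilpotent of rank one. If $n$ is even, choose $\varphi\in\Phi_i$ with $\langle\varphi,\varphi\rangle\neq 0$. When $\langle w,w\rangle\neq0$, the operator $A_{w,\varphi}$ is semisimple of rank two. When $\langle w,w\rangle=0$, it is nilpotent with one nontrivial Jordan block, of size three. In the nilpotent cases we pass to the semisimple element of an $\mathfrak{sl}_2$-triple in $\frg$. In all cases, rescaling gives an element as in Lemma~\ref{kostant}. So $G$ is big, a contradiction.

By Lemma~\ref{inertia}\ref{skew}, $\frg^I=\frg\cap\fro(V^I)$. Hence the elements of $[\frg^I,\frg]$ have no component in $\fro(\Phi)$. The elements of $\frg$ with no such component form an $I$-module, and separating its trivial and nontrivial isotypic parts shows that it is $\frg^I\oplus\frm=\frg^I$. Thus $\frg^I$ is an ideal. The vectors killed by this ideal form a $\frg$-submodule that contains $\Phi\neq 0$. Since $V$ is isotypic, this submodule is $V$, and $\frg^I=0$.
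\end{proof}

The next proof uses the norm computation of Kempf and Ness \cite{KN}.

\begin{proposition}\label{elliptic}
Suppose that $\frg^I=0$.
\begin{enumerate}
\item\label{ell-nondeg} The form on $\calV_H$ is nondegenerate for every $H\in P$.
\item\label{ell-small} If $G$ is infinite, then $V^I=0$ for odd $n$, and $\dim V^I\leqslant s$ for even $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\Ql$ with $\mathbb{C}$. Choose a maximal compact subgroup of $G$ containing $I$, and a Hermitian inner product $(\ ,\ )$ on $V$ invariant under it. Then $\frg$ is stable under the Hermitian adjoint $A\mapsto A^*$.

For \ref{ell-nondeg} we may assume that $H\in X^*$ and, after conjugation, that $I\subset G_H$. Let $\fru$ be the Lie algebra of the unipotent radical of the Zariski closure of $G_H$. Choose a basis $(A_i)$ of $\fru$ that is orthonormal for the Hilbert--Schmidt norm. The element $\sum_i[A_i,A_i^*]$ of $\frg$ does not depend on this choice. So it is $I$-invariant, and hence zero. For $v\in V^{\fru}$ we get
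\[ \sum_i\|A_i^*v\|^2=\sum_i\|A_iv\|^2=0. \]
The Hermitian complement of $V^{\fru}$ is therefore $\fru$-stable, and by Engel's theorem it is zero. So $\fru=0$, and $G_H$ acts semisimply on $V$. This implies that its invariants are nondegenerate.

For \ref{ell-small}, define an antilinear map $J$ by $\langle x,y\rangle=(x,Jy)$. It commutes with $I$ and satisfies $AJ=-JA^*$ for $A\in\frg$. By Schur's lemma we can rescale the inner product so that $J^2=(-1)^n$.

Let $v\in V^I$. The linear form $A\mapsto(Av,v)$ on $\frg$ is $I$-invariant, so it is zero. Evaluating it on $[A^*,A]$ gives $\|Av\|=\|A^*v\|$. Hence $Av=0$ if and only if $AJv=0$.

The map $\frg\to V$, $A\mapsto Av$, is $I$-equivariant, so it takes values in $\Phi$. Let $\mu_i(v)\colon\frg\to\Phi_i$ be its components. The $\Phi_i$ are irreducible and pairwise nonisomorphic. Therefore $\mu_i(v)$ and $\mu_i(Jv)$ have the same kernel, and they differ by a nonzero scalar. It follows that $\ker\mu_i\subset V^I$ is $J$-stable and that $J$ preserves every line in $V^I/\ker\mu_i$.

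An invertible antilinear map cannot preserve every line in a space of dimension at least two. If its square is $-1$, it preserves no line. So $\ker\mu_i$ has codimension at most one, and it has codimension zero when $n$ is odd. Finally, $\bigcap_i\ker\mu_i\subset V^{\frg}$, and $V^{\frg}=0$ because $G$ is infinite and irreducible. The result follows from \eqref{multfree}.
\end{proof}

It remains to treat the case where $V$ is not isotypic. We use the following theorem \cite{Stacks}: for a finite morphism from a normal variety $C$ to a smooth variety, the inclusion of the \'etale locus into $C$ is an affine morphism.

\begin{proposition}\label{induced}
Suppose that $V$ is not isotypic. Then there are a smooth affine variety $M^\circ$, an \'etale morphism $\varpi\colon M^\circ\to P$ and a lisse sheaf $\calV_1$ on $M^\circ$ such that $\calV\cong\varpi_!\calV_1$. Moreover, the form on $\calV_H$ is nondegenerate for every $H\in P$.
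\end{proposition}

\begin{proof}
Let $V=\bigoplus_{a\in \Omega}V_a$ be the decomposition into $\frg$-isotypic components. The group $G$ acts transitively on $\Omega$, and $\#\Omega\geqslant2$. So $I$ acts nontrivially on $\Omega$. Since $\frg$ is semisimple and $V^{\frg}=0$, we have $\dim V_a\geqslant 2$. Let $I_a$ be the stabilizer of $a$ in $I$. We claim that
\begin{equation}\label{blocks}
V_a\subset V^I\ \text{ if } I_a=I,\qquad\qquad V_a^{I_a}=0\ \text{ if } I_a\neq I.
\end{equation}

The projector onto the sum of the $V_a$ with $I_a\neq I$ commutes with $D$. It is nonzero on $V/V^I$, because $V_a\cap V^I=0$ for these $a$. By Lemma~\ref{inertia}\ref{scalar} it is the identity on $V/V^I$. This proves the first assertion.

Next let $e$ be the projector that averages over $I_a$ on $V_a$ when $I_a\neq I$, and is zero on the other $V_a$. It also commutes with $D$. If $e\neq0$, then as before $e$ is the identity on $V/V^I$. So $(1-e)V_a\subset V_a\cap V^I=0$ whenever $I_a\neq I$. For such an $a$, the $I$-module $V$ then contains $\dim V_a\geqslant 2$ copies of the permutation module $\Ql[I/I_a]$. This contradicts \eqref{multfree}, and \eqref{blocks} follows.

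Let $M\to P$ be the normalization of $P$ in the connected cover of $U$ defined by $\Omega$. The spaces $V_a$ form a lisse sheaf $\calV_1$ on this cover, whose direct image is $V$. Let $M^\circ\subset M$ be the \'etale locus. By purity, $M\setminus M^\circ$ is the union of the divisors that correspond to the $a$ with $I_a\neq I$. By \eqref{blocks}, the sheaf $\calV_1$ is unramified in codimension one on $M^\circ$, so it extends to a lisse sheaf on $M^\circ$. Again by \eqref{blocks}, its direct image on $M$ vanishes on $M\setminus M^\circ$. Hence $\calV\cong\varpi_!\calV_1$.

In particular, $\calV_H$ is the sum of the $V_a$ for which $G_H$ fixes $a$. The form pairs the spaces $V_a$ according to an involution of $\Omega$ that commutes with $G$. So $\calV_H$ is nondegenerate.

Finally, let $C=\Spec\bigoplus_{i\geqslant 0} H^0(M,\calO_P(i)|_M)$. This is a normal variety, finite over $\Aff^{r+1}$ of degree $\#\Omega\geqslant 2$. Its vertex is the only point above the origin, so the map is not \'etale there. Thus the \'etale locus of $C\to\Aff^{r+1}$ is a $\mathbb{G}_m$-torsor over $M^\circ$. This locus is affine by the theorem quoted above. Hence its quotient $M^\circ$ is affine.
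\end{proof}

\section{Sectional monodromy groups of smooth varieties}

We can now prove the main theorems. Suppose that $V\neq0$ and that $G$ is not big. Lemma~\ref{infinite} shows that $I$ is finite. By Propositions~\ref{isotypic} and~\ref{induced}, one of the following holds.
\begin{enumerate}[label=\textsf{Case (\alph*):},leftmargin=*]
\item $\frg^I=0$.
\item $\calV\cong\varpi_!\calV_1$, as in Proposition~\ref{induced}.
\end{enumerate}
In Case (b), for every linear subspace $\Pi\subset P$ of dimension at least two, \ref{artin} gives
\begin{equation}\label{vanishing}
H^1(\Pi,\calV)=H^1_c(\varpi^{-1}(\Pi),\calV_1)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-big}]
Assume that $G$ is not big. Then every $\calV_H$ is nondegenerate. This is trivial if $V=0$, and otherwise it follows from Propositions~\ref{elliptic} and~\ref{induced}. By Lemma~\ref{truncation}, every $H^n(Y_H)$ is nondegenerate. This proves \ref{big-deg}.

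For \ref{big-slope}, we may assume that $q$ is a square. We use Deligne's integrality theorem \cite[Exp.~XXI, 5.2.2]{SGA7}. It says that if the Frobenius eigenvalues on the stalks of a sheaf on a variety over $\F_q$ are algebraic integers, then so are those on $H^i_c$, and the latter are divisible by $q$ when $i$ exceeds the dimension.

The group $H^{n+1}(X)$ embeds in $H^{n+1}(\calY)$. So $\alpha$ occurs in $H^a(P,R^b\pi_*\Ql)$ for some $a,b$ with $a+b=n+1$. If $b<n$, the sheaf is constant and $a\geqslant2$, so all eigenvalues are divisible by $q$. The same is true for $b=n+1$, because the fibers of $\pi$ have dimension $n$. By Lemma~\ref{truncation}, $\alpha$ occurs in $H^1(P,\calV)$. Thus $V\neq0$, and by \eqref{vanishing} we are in Case (a). Since $U$ is affine, $H^1_c(U,V)=0$. So $\alpha$ occurs in $H^1(X^*,\calV)$.

Let $G'$ be the Zariski closure of the arithmetic monodromy group of $V(n/2)$. It preserves the form and contains $G$ as a normal subgroup. The group $G$ acts trivially on a $G$-stable complement of $\frg$ in $\Lie G'$. Since $\fro(V)^G=0$, we get $\Lie G'=\frg$.

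Let $H$ be a closed point of $X^*$. Let $L_0\subset L \subset G'$ be the Zariski closures of the geometric and arithmetic local monodromy groups at $H$. We may assume that $I\subset L_0$. The finite group $I$ acts trivially on $\Lie(L/L_0)$, so this space is a quotient of $(\Lie L)^I\subset\frg^I=0$. Hence $L/L_0$ is finite, and Frobenius acts on $\calV_H(n/2)$ with finite order. The integrality theorem, applied to $\calV(n/2)$ on $X^*$, shows that $\alpha/q^{n/2}$ is an algebraic integer. This contradicts the hypothesis.
\end{proof}

For Theorem~\ref{main-dichotomy} we need to turn a class on $X$ into cohomology of $\calV$.

\begin{lemma}\label{powers}
Let $\Pi\subset P$ be a linear subspace of dimension $k\geqslant2$. Suppose that a nonzero class $a\in H^{n+1}(X)$ restricts to zero on $Y_H$ for all $H\in\Pi$. Then $H^i(\Pi,\bigwedge^i\calV)\neq0$ for $1\leqslant i\leqslant k$.
\end{lemma}

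\begin{proof}
Let $h$ and $\eta$ be the hyperplane classes of $X$ and $P$. Since $a$ vanishes on a hyperplane section, $ah=0$. By the hard Lefschetz theorem, there is $b\in H^{n+1}(X)$ with $bh=0$ and $\int_Xab=1$.

The image of $a$ in $H^0(\Pi,R^{n+1}\pi_*\Ql)$ is zero. By Lemma~\ref{truncation}, its pullback to $\pi^{-1}(\Pi)$ can be written as
\[ a=c+\sum_{m\geqslant1}a_m\eta^m,\qquad c\in H^1(\Pi,\calV),\quad a_m\in H^{n+1-2m}(X). \]
Multiplication by $b$, followed by the trace, is a morphism $R\pi_*\Ql\to\Ql[1-n]$. On cohomology it induces $x\mapsto\pi_*(bx)$. Its restriction to $\calV[-n]$ gives a morphism $\beta\colon\calV\to\Ql[1]$.

The class of $\calY$ in $X\times P$ is $h+\eta$. Hence $\pi_*(ba)=\eta$ and $\pi_*(ba_1)=\int_Xba_1h=0$. For $m>1$ we have $\pi_*(ba_m)=0$ for degree reasons. So $\beta(c)=\eta$. It follows that $\beta^{\otimes i}$ sends $c^i\in H^i(\Pi,\calV^{\otimes i})$ to $\pm\eta^i$, which is nonzero for $i\leqslant k$. Since $c$ has odd degree, $c^i$ lies in the summand $H^i(\Pi,\bigwedge^i\calV)$.
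\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-dichotomy}]
Let $\Pi$ be the given linear system, and suppose that $G$ is neither finite nor big. Case (b) is impossible by \eqref{vanishing} and Lemma~\ref{powers}. So $\frg^I=0$. Proposition~\ref{elliptic}\ref{ell-small} gives $\dim V^I\leqslant k-2$, for either parity of $n$. The stalks of $\calV$ on $X^*$ embed in $V^I$, so $\bigwedge^{k-1}\calV$ vanishes on $X^*$. By \ref{artin},
\[ H^{k-1}\bigl(\Pi,\textstyle\bigwedge^{k-1}\calV\bigr)=H^{k-1}_c\bigl(\Pi\cap U,\textstyle\bigwedge^{k-1}V\bigr)=0. \]
This contradicts Lemma~\ref{powers}.
\end{proof}

We prove one more lemma before the corollary on surfaces.

\begin{lemma}\label{line}
Let $X\subset\PP^3$ be a smooth surface of degree $d$ that contains a line $L$. If $d-1$ is not a power of $p$, then for a general plane $H\supset L$ the group $H^1(Y_H)$ has a nonzero class that vanishes on every component of $Y_H$. In particular, $G$ is big.
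\end{lemma}

\begin{proof}
Write $Y_H=L\cup C_H$. Since $X$ is smooth, the curves $C_H$ cut out a base point free pencil of degree $d-1$ on $L$. The associated map $L\to\PP^1$ is not purely inseparable. So a general $C_H$ meets $L$ in at least two points. The plane curve $C_H$ is connected, and the Mayer--Vietoris sequence gives the required class. This class lies in the radical of the cup product, so Theorem~\ref{main-big} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
We may assume that $V\neq0$. In the first case, take a nonzero class orthogonal to all divisors. In the second, take a nonzero class orthogonal to the hyperplane class; it vanishes on every irreducible hyperplane section. In both cases Theorem~\ref{main-dichotomy} applies.

In the third case, Lemma~\ref{line} lets us assume that $X$ contains no line. Let $d=\deg X$, and let $C\subset X$ be an integral plane curve of degree $\delta<d$. Then $\delta<d-1$, since otherwise the residual curve is a line. By adjunction, $C^2=\delta(\delta+1-d)<0$. There are only finitely many negative curves of bounded degree, and each $C$ spans a unique plane. So only finitely many plane sections are reducible. A general net avoids them, and $b_2(X)\geqslant2$, so we are in the second case.
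\end{proof}

\section{Monodromy of Fermat hypersurfaces}\label{fermat}

To prove Theorem~\ref{main-fermat} we need an impure hyperplane section in each dimension. We obtain it from a plane section of the Fermat surface by adding variables. The varieties and sections involved are defined over $\overline{\F}_p$, so we may work over a large finite field and speak of weights.

Let $\calL$ be a nontrivial Artin--Schreier sheaf on $\Aff^1$. For a nonzero form $F$ in $k$ variables, of degree $d$ prime to $p$, put
\[ W(F)=H^k_c(\Aff^k,F^*\calL)^{\mu_d}, \]
where $\mu_d$ acts by scaling. The following comparison is standard for smooth hypersurfaces. We need it for singular ones.

\begin{lemma}\label{sums}
Let $k\geqslant3$, and let $Y_F\subset\PP^{k-1}$ be the hypersurface $F=0$. Then $W(F)$ is isomorphic to the kernel of a Frobenius-equivariant map $H^{k-2}(Y_F)(-1)\to H^k(\PP^{k-1})$.
\end{lemma}

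\begin{proof}
Let $T$ be the total space of $\calO(-d)$ over $\PP^{k-1}$. Contracting its zero section gives $\Aff^k/\mu_d$. So there is a long exact sequence
\[ \cdots\to H^i_c(\Aff^k,F^*\calL)^{\mu_d}\to H^i_c(T,F^*\calL)\xrightarrow{\ \gamma\ }\widetilde H^i(\PP^{k-1})\to\cdots . \]
The function $F$ is linear on the fibers of $T$, and it vanishes identically on exactly the fibers over $Y_F$. Hence $H^i_c(T,F^*\calL)=H^{i-2}(Y_F)(-1)$. The map $\gamma$ is linear over $H^*(\PP^{k-1})$. The restriction of $\gamma(1)$ to $Y_F$ is $c_1(\calO(-d))$, which is nonzero because $\dim Y_F\geqslant1$. So $\gamma$ is surjective in every degree, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fermat}]
Suppose first that $d-1=q$ is a power of $p$. A hyperplane lies in $U$ exactly when the form $\sum x_i^qy_i$ is nondegenerate on the corresponding vector space. By Lang's theorem, the orthonormal bases of these spaces form a finite \'etale cover of $U$. The family of hyperplane sections is constant over this cover, so $G$ is finite.

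Now suppose that $d-1$ is not a power of $p$. The Fermat surface contains a line, so Lemma~\ref{line} settles the case $n=1$. It also gives a linear form $\lambda(x_0,\dots,x_3)$ that cuts the Fermat surface in a plane curve $f(u_0,u_1,u_2)=0$ whose $H^1$ has a nonzero part of weight $0$. By Lemma~\ref{sums}, the weight $2$ occurs in $W(f)$.

Let $n\geqslant3$. The section $Y$ of $X$ by the hyperplane $\lambda=0$ has equation
\[ f(u_0,u_1,u_2)+g(y_1,\dots,y_{n-1})=0,\qquad g=y_1^d+\dots+y_{n-1}^d. \]
For the function $y^d$ on $\Aff^1$, the cohomology of the pullback of $\calL$ is concentrated in degree one. It is pure of weight one and contains each nontrivial character of $\mu_d$ once. So $W(g)$ is pure of weight $n-1$, with a basis indexed by the tuples of $n-1$ nontrivial characters with trivial product. Such tuples exist because $n-1\geqslant2$ and $d\geqslant3$.

By the K\"unneth formula, $W(f)\otimes W(g)\subset W(f+g)$. So the weight $n+1$ occurs in $W(f+g)$, and by Lemma~\ref{sums} the weight $n-1$ occurs in $H^n(Y)$. All weights on $H^n(Y)$ are at most $n$, while the cup product takes values in weight $2n$. Hence the part of weight $n-1$ lies in the radical, and $G$ is big by Theorem~\ref{main-big}.
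\end{proof}

\begin{remark}
The restriction $n\neq2$ cannot simply be dropped. The hyperplane sections of the Fermat cubic threefold are cubic surfaces, so its group $G$ is finite for every $p\neq3$.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[Bea90]{Bea} A.~Beauville, \emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 121--133.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bry86]{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[CG92]{CvdG} C.~Ciliberto and G.~van der Geer, \emph{On the Jacobian of a hyperplane section of a surface}, Classification of irregular varieties, Lecture Notes in Math.~1515, Springer, 1992, 33--40.

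\bibitem[Del80]{Del} P.~Deligne, \emph{La conjecture de Weil.~II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Kad18]{Kad} B.~Kadets, \emph{Sectional monodromy groups of projective curves}, arXiv:1809.07293.

\bibitem[Kat90]{KatzE} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem[Kat04]{KatzL} N.~M.~Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 521--560.

\bibitem[Kat05]{KatzM} N.~M.~Katz, \emph{Moments, monodromy, and perversity: a Diophantine perspective}, Ann. of Math. Studies 159, Princeton Univ. Press, 2005.

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math.~732, Springer, 1979, 233--243.

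\bibitem[Rat87]{Rat} J.~Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique.~II}, Lecture Notes in Math.~340, Springer, 1973.

\bibitem[Sta]{Stacks} The Stacks Project, chapter \emph{Fundamental groups of schemes}, section \emph{Affineness of complement of ramification locus}. See also A.~J.~de Jong, \emph{Affineness of the complement of the ramification locus}, lecture slides, 2020.

\end{thebibliography}

\end{document}
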